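# Infinite-soliton solutions and asymptotic stability of N-solitons for the modified nonlinear Schrödinger equation with non-vanishing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified nonlinear Schrödinger (NLS) equation models Alfvén waves and short optical pulses. Yang and Fan constructed its $N$-soliton solutions on a nonzero background, for finitely many simple eigenvalues. We study these solutions in the full energy space, where the scattering matrix need not exist. A Miura-type transformation gives a positive conserved functional, and Darboux transformations give a sharp trace inequality for it. This yields a summability condition that the eigenvalues of every finite-energy potential satisfy. Conversely, every bounded, conjugation-symmetric set of simple eigenvalues satisfying the condition belongs to a smooth global solution that is a limit of $N$-solitons. Finally, we prove that finite-energy solutions with small radiation are global and describe their resolution into solitons between the two sound speeds. In particular, $N$-solitons made of bright solitons, dark solitons and subsonic breathers with distinct speeds are asymptotically stable in the energy space.

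## 1 Introduction

The NLS equation $iu_t+u_{xx}+2|u|^2u=0$ governs the envelope of a weakly nonlinear wave train. For Alfvén waves [1] and very short optical pulses, a self-steepening term must be retained. This gives the modified NLS equation
$$iu_t+u_{xx}+2|u|^2u+\frac{i}{\alpha}(|u|^2u)_x=0,\qquad \alpha>0, \tag{1.1}$$
which is integrable [2]. Yang and Fan [3] studied it under the boundary conditions
$$u\sim u_\pm e^{2i\alpha x-4i\alpha^2t},\qquad x\to\pm\infty,\qquad |u_\pm|=u_0>0 .$$
They set up a Riemann–Hilbert (RH) problem and derived a determinant formula for $N$-soliton solutions. The substitution $u=u_0e^{2i\alpha x-4i\alpha^2t}q(\ell(x-4\alpha t),\ell^2t)$, with $\ell=u_0^2/\alpha$, turns their problem into the Kaup–Newell equation [4]
$$iq_t+q_{xx}+i(|q|^2q)_x=0,\qquad |q|\to1\ \text{ as }x\to\pm\infty . \tag{1.2}$$
We state all results for $q$. A velocity $v$ for $q$ is the velocity $4\alpha+vu_0^2/\alpha$ for $u$.

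Inverse scattering for (1.2) was developed in [5–7], and double poles were treated in [8]. The closest result on long-time dynamics is due to Yang, Cheng and Fan [9]. They obtained soliton resolution in the cone $1<x/t<3$, with error $O(t^{-3/4})$. Their data approach constants in the weighted space $H^{1,1}$, have finitely many simple eigenvalues, and have no spectral singularities. Without weights, local well-posedness was proved by Molinet and Tanaka [10]. To our knowledge, it has not been determined which spectra can occur at finite energy, or whether the $N$-solitons are asymptotically stable under finite-energy perturbations.

In this article we work in the energy space
$$\mathcal E=\{q\in H^1_{\rm loc}(\mathbb R):\ q_x\in L^2,\ |q|^2-1\in L^2\},$$
with the distance $\|q_x-\tilde q_x\|_2+\||q|^2-|\tilde q|^2\|_2+|q(0)-\tilde q(0)|$. Its elements are bounded, but need not have limits at infinity. We prove three results.

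- **Theorem 1** is a sharp trace inequality on $\mathcal E$. Among potentials with finitely many eigenvalues, it characterizes the multi-solitons as minimizers.
- **Theorem 2** extends the solutions of [3] to $N=\infty$, under a condition on the eigenvalues that is also necessary.
- **Theorem 3** gives global existence and soliton resolution in compact subcones of $1<x/t<3$ when the deficit in the trace inequality is small. The solitons may be arbitrarily large and numerous. Asymptotic stability of $N$-solitons follows.

Theorems 1 and 2 need no smallness. Compared with [9], Theorem 3 drops the weights, the limits at infinity, the finiteness of the spectrum and the exclusion of spectral singularities. In exchange, it assumes small radiation and distinct speeds inside the cone, and it gives no rate.

Several ideas come from earlier work. The Darboux transformation is classical [11–13], and it was used to remove eigenvalues on the zero background in [14, 15]. Proving trace inequalities by removing eigenvalues is the commutation method, see [16]. Our new variable is modelled on the Gardner transformation [17]. Miura and Bäcklund maps were applied to stability in [18–20]. The virial argument follows [21, 22], and limits of KdV multi-solitons were studied in [23].

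The paper is organized as follows. Sections 2 and 3 introduce the uniformization variable and the Jost solutions. Section 4 treats the Darboux transformation. Section 5 proves the trace inequality, Section 6 constructs infinite-soliton solutions, and Section 7 proves asymptotic stability.

## 2 Lax pair and uniformization variable

Equation (1.2) is the compatibility condition of $\phi_x=X\phi$ and $\phi_t=T\phi$, where
$$X=-ik^2\sigma_3+ikQ,\qquad T=(2k^2-|q|^2)X-k\sigma_3Q_x,\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}. \tag{2.1}$$
Put $\mu=k^2$ and $\Omega=\mathbb C\setminus((-\infty,-1]\cup[0,\infty))$. We parametrize $\Omega$ by
$$k=\sinh s,\qquad z=e^s,\qquad 2s=\xi+i\beta,\qquad \xi\in\mathbb R,\quad 0<\beta<\pi .$$
Here $z$ is the uniformization variable of [3]. Conjugating $\mu$ changes the sign of $\xi$, and $\mu$ is real exactly when $\xi=0$.

For $q=1$, a fundamental solution is $Ye^{\Lambda(x+(2\mu-1)t)\sigma_3}$, where
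$$Y=\begin{pmatrix}1&1/z\\-1/z&1\end{pmatrix},\qquad \Lambda=-\frac i2\sinh2s,\qquad \lambda:=\operatorname{Re}\Lambda=\frac12\cosh\xi\sin\beta>0 .$$
Its columns have size $e^{\pm\lambda(x-vt)}$, with
$$v=v(\mu)=2-\frac{\cosh2\xi}{\cosh\xi}\cos\beta . \tag{2.2}$$
We call $v(\mu)$ the *velocity* of $\mu$. Real points of $\Omega$ have velocity $2-\cos\beta$, which lies between the sound speeds $1$ and $3$.

We use the following case of [10, Theorem 1]. Let $b$ be bounded with $b'\in H^\infty$, and let $m\ge1$. For data in $b+H^m$, equation (1.2) has a local solution in $b+C_tH^m$. It is unique in $b+L^\infty_tH^m$ and depends continuously on the data. Its lifespan is bounded below in terms of $b$ and the $H^1$ norm.

Every $q_0\in\mathcal E$ lies in $b+H^1$, with $b$ a mollification of $q_0$. By a *solution* we mean one in this class. On compact time intervals, it is a limit in $b+C_tH^1$ of smooth solutions.

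A continuous distributional solution with $\|q\|_\infty+\|q_x\|_2$ locally bounded in time has $q_t\in L^\infty_{\rm loc}H^{-1}$. It therefore belongs to the uniqueness class. For the same reason, a bound on these two norms allows a solution to be continued.

With $\eta=|q|^2-1$, the classical energy and momentum densities combine into the conserved quantity
$$E(q)=\int\Big(|q_x|^2+\frac32\eta\operatorname{Im}(\bar qq_x)+\frac14\eta^2(3+2\eta)\Big)dx .$$

## 3 Jost solutions

Every $q\in\mathcal E$ can be written as
$$q=e^{i\theta}(1+f),\qquad \theta\text{ real},\quad \theta_x\in L^2,\quad f\in H^1 .$$
For instance, take $\theta=\arg q$ for large $|x|$. We call $(\theta,f)$ a *gauge* and put $g=|\theta_x|+|f|$. A family is *bounded* if it has gauges with $\|\theta_x\|_2+\|f\|_{H^1}$ bounded.

Writing $\phi=e^{i\theta\sigma_3/2}Yc$ turns the $x$-equation into
$$c_x=(\Lambda\sigma_3+B)c,\qquad B=Y^{-1}\Big[ik\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix}-\frac i2\theta_x\sigma_3\Big]Y,\qquad |B|\le Cg. \tag{3.1}$$
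For a nonzero solution, define
$$L=\frac{|c_1|^2}{|c|^2},\qquad \tau=\sqrt{L(1-L)} .$$

**Proposition 1.** *Let $q\in\mathcal E$ and $\mu\in\Omega$.*

*(a) For $y_1<y_2$,*
$$2\lambda\int_{y_1}^{y_2}\tau^2\,dx\le L(y_2)-L(y_1)+\frac1\lambda\int_{y_1}^{y_2}|B|^2dx. \tag{3.2}$$
*Hence $\tau\in L^2$ and $L(\pm\infty)\in\{0,1\}$. The solution decays exponentially at $-\infty$ if $L(-\infty)=1$, and at $+\infty$ if $L(+\infty)=0$. In the other cases it grows exponentially.*

*(b) There are solutions $\phi_\pm$ decaying at $\pm\infty$, unique up to scalars. Locally they can be chosen analytic in $\mu$ and continuous in $q$, with uniform exponential decay.*

*(c) The Wronskian $W=\det(\phi_-,\phi_+)$ does not vanish identically.*

*Proof.* From (3.1),
$$L_x\ge4\lambda\tau^2-2\sqrt2|B|\tau\ge2\lambda\tau^2-|B|^2/\lambda,\qquad (\log|c|)_x=(2L-1)\lambda+O(|B|).$$
This gives (a).

For (b), let $\mathcal G(x)=\operatorname{diag}(-e^{\Lambda x}\mathbf 1_{x<0},\,e^{-\Lambda x}\mathbf 1_{x>0})$ and consider
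$$c(x)=e^{-\Lambda(x-R)}e_2+\int_R^\infty\mathcal G(x-y)B(y)c(y)\,dy .$$
When $\|B\|_{L^2(R,\infty)}$ is small, this is a contraction in the norm $\sup_{x\ge R}e^{\lambda x/2}|c|$. In the polar gauge, $B\in L^2(R,\infty)$ is analytic in $\mu$ and continuous in $q$. The other end is treated in the same way. Uniqueness follows because Wronskians are constant.

For (c), note that
$$(|\phi_1|^2-|\phi_2|^2)_x\ge2(\operatorname{Im}\mu-|k|\|q\|_\infty)|\phi|^2 .$$
So for $\mu$ large and imaginary, no solution decays at both ends. ∎

The zeros of $W$ are the *eigenvalues* of $q$, and their orders are the *multiplicities*. They are isolated in $\Omega$. They are symmetric under conjugation, because $(\bar\phi_2,\bar\phi_1)$ solves the problem at $-\bar k$.

For real $\mu$, the quantity $|\phi_1|^2-|\phi_2|^2$ is constant. We call $\phi$ *null* if it vanishes. The Jost solutions $\phi_\pm$ are then null.

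**Proposition 2.** *Let $q$ be a solution. Each solution of the $x$-equation at $t=0$ extends uniquely to a continuous solution of both Lax equations. Eigenvalues and multiplicities do not depend on $t$. If solutions $q_n$ converge to $q$ locally uniformly, with $\|q_n\|_\infty+\|\partial_xq_n\|_2$ bounded, then Lax solutions with convergent initial values converge locally uniformly.*

*Proof.* For smooth $q$, existence is the compatibility of (2.1). By the $x$-equation, $|\phi|$ varies by a bounded factor on unit intervals. Hence
$$\Big|\frac d{dt}\|\phi\|^2_{L^2(x,x+1)}\Big|\le C(1+\|q_x\|_2)\|\phi\|^2_{L^2(x,x+1)} .$$
This gives uniqueness. It also gives $|\phi(x,t)|\asymp|\phi(x,0)|$, uniformly in $x$ and locally uniformly in $t$. So Jost solutions remain Jost solutions, and $W$ is conserved.

Locally, $\phi_x$ is bounded and $\phi_t$ is bounded in $L^\infty_tL^2_x$. The Arzelà–Ascoli theorem and the weak convergence of $\partial_xq_n$ give the last assertion. They also give existence for general $q$. ∎

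## 4 Discrete spectrum and Darboux transformation

Let $\mu_1\in\Omega$ have $\xi_1\ge0$, and let $\phi\ne0$ be a Lax solution at $k_1$. If $\mu_1$ is real, assume that $\phi$ is null, put $n=\phi_2/\phi_1$, and define
$$D=\begin{pmatrix}kn&-k_1\\-k_1&k/n\end{pmatrix},\qquad \tilde q=n^2q-2k_1n . \tag{4.1}$$
If $\mu_1$ is not real, put
$$d=k_1|\phi_1|^2+\bar k_1|\phi_2|^2,\qquad U=\bar d/d,\qquad V=4i(\operatorname{Im}\mu_1)\phi_1\bar\phi_2/d .$$
Here $\operatorname{Re}d>0$. Define
$$D=\begin{pmatrix}|k_1|^2-k^2U&kV/2\\-k\bar V/2&|k_1|^2-k^2\bar U\end{pmatrix},\qquad \tilde q=U(Uq-V). \tag{4.2}$$
This matrix is the product of two factors of the form (4.1), taken at $k_1$ and $\bar k_1$.

The following properties are classical [11–14] and are checked by substitution.

- The function $\tilde q$ solves (1.2), and $D$ maps Lax solutions of $q$ to Lax solutions of $\tilde q$.
- The matrix $D$ is bounded in $(x,t)$, and $D(k_1)\phi=0$. Its determinant is $\mu-\mu_1$ in the real case and $(\mu-\mu_1)(\mu-\bar\mu_1)$ otherwise.
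- The difference $|\tilde q|^2-|q|^2$ equals $-2\partial_x\arg n$ in the real case and $4\partial_x\arg d$ otherwise.
- If $\phi'$ is a solution at $k_1$ with $\det(\phi,\phi')=1$, then $\tilde\phi=D(k_1)\phi'$ satisfies $|\tilde\phi|\asymp1/|\phi|$. The transformation of $\tilde q$ built from $\tilde\phi$ has matrix $\pm\operatorname{adj}D$ and returns $q$.

For $q=1$, take $\phi=Ye_1$ (upper signs) or $\phi=Ye_2$ (lower signs). Direct evaluation gives $\tilde q=1$ and
$$D_{11}-\frac{D_{12}}z=\begin{cases}\sinh(s_1\mp s),&\mu_1\text{ real},\\ \sinh(s_1\mp s)\sinh(\bar s_1\pm s),&\mu_1\text{ not real}.\end{cases} \tag{4.3}$$
In the second case, $\arg d=\pm\beta_1/2$.

**Proposition 3.** *The potential $\tilde q$ has a gauge with $\tilde\theta=-\theta$ in the real case and $\tilde\theta=\theta$ otherwise. It satisfies*
$$|\tilde f|\le C(|f|+\tau),\qquad |\tilde f_x|\le C(|f_x|+g+\tau), \tag{4.4}$$
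*where $C$ depends only on $\mu_1$ and $\|f\|_\infty$. Hence the transformation maps bounded families to bounded families, uniformly in $\phi$, and solutions to solutions.*

*Proof.* With this $\tilde\theta$ we have $1+\tilde f=\Phi(1+f,[c])$, where $[c]\in\mathbb{CP}^1$ is the direction of $c$. The function $\Phi$ is affine in its first argument and smooth in $[c]$, which is restricted to the null circle in the real case. Moreover $\Phi(1,[e_1])=\Phi(1,[e_2])=1$.

The distance from $[c]$ to these two points is comparable to $\tau$, and $|[c]_x|\le C(\tau+g)$ by (3.1). This gives (4.4), and (3.2) bounds $\|\tau\|_2$. For nonsmooth solutions, approximate by smooth ones and use Proposition 2. ∎

We call the transformation a *removal* if $\phi$ is an eigenfunction, and a *dressing* if $\phi$ grows at both ends. Since $|\tilde\phi|\asymp1/|\phi|$, each is the inverse of the other.

**Proposition 4.** *A removal lowers the multiplicity of $\mu_1$, and of $\bar\mu_1$, by one, and changes no other multiplicity. Two consecutive removals at different eigenvalues commute.*

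*Proof.* Where $\det D\neq0$, the new Jost solutions are $D\phi_\pm$. Near $k_1$ they are $D\phi_\pm/(k-k_1)$. These decay by Cauchy's estimate. They do not vanish at $k_1$, because $\operatorname{adj}D\cdot D\phi_\pm=(\det D)\phi_\pm$ has a simple zero there. So the new Wronskian near $k_1$ is $W\det D/(k-k_1)^2$.

The two products of Darboux matrices have the same determinant, and the same kernels at its simple zeros. Their quotient is therefore entire in $k$ and bounded. It equals the identity at $k=0$, hence everywhere. ∎

A *multi-soliton* is a potential obtained from a unimodular constant by finitely many dressings. Removals and dressings preserve the vanishing of the reflection coefficient, and a reflectionless potential without eigenvalues is constant. So the multi-solitons with simple eigenvalues are the reflectionless potentials of [3]. Real eigenvalues correspond to the zeros on the circle there.

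The *centered one-solitons* with eigenvalue $\mu$ are
$$S(x)=\Phi(1,[e^{\Lambda x\sigma_3}c]),\qquad |c_1|=|c_2| . \tag{4.5}$$
They tend to $1$ exponentially at both ends. For nonreal $\mu$ they are the successive shapes of a breather. For real $\mu$ there are two, the bright and the dark soliton:
$$|S|^2=1\pm\frac{2\sin\beta\cos(\beta/2)}{\cosh(x\sin\beta)\mp\sin(\beta/2)} .$$

## 5 Trace inequality

### 5.1 A positive conserved functional

Fix $\gamma\in(0,\pi)$ and put
$$s_0=i\gamma/2,\qquad \kappa=\sin\frac\gamma2,\qquad \nu=\cos\frac\gamma2,\qquad w_0=-\nu+i\kappa .$$
We always assume that $\mu_0=-\kappa^2$ is not an eigenvalue. Let $\varphi$ be the Jost solution $\phi_-$ at $k=i\kappa$, and write $\varphi_2/\varphi_1=e^{i\psi}$. Define
$$p=qe^{i\psi}-w_0,\qquad \mathcal P_\gamma(q)=\int|p|^2dx .$$
The $x$-equation gives $\psi_x=2\kappa\operatorname{Im}p$ and $(\log|\varphi_1|)_x=\kappa\nu-\kappa\operatorname{Re}p$. Expanding $|q|^2=|w_0+p|^2$, we obtain
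$$|p|^2=|q|^2-1+2\nu^2-\psi_x-2\cot\frac\gamma2\,(\log|\varphi_1|)_x . \tag{5.1}$$

**Proposition 5.** *The map $q\mapsto p$ is continuous into $H^1$. The potential $q$ has the gauge $\theta=\arg w_0-\psi$, $f=p/w_0$, for which $g\le3|p|$. If $q$ is a solution, then*
$$ip_t+p_{xx}+i(2p+\bar p+\mathcal N)_x=0,\qquad \mathcal N=|p|^2p-\nu(2|p|^2+p^2), \tag{5.2}$$
*and $\mathcal P_\gamma$ is conserved.*

Equations of the form (5.2) occur in the classification [24], and we do not claim the equation itself as new.

*Proof.* In any gauge, $\varphi$ has $L(\pm\infty)=1$. So $|p|\le C(|f|+\tau)$ for large $|x|$, and $p\in L^2$. If $q_n\to q$, then $p_n\to p$ locally uniformly by Proposition 1(b). The tails of $p_n$ are uniformly small in $L^2$ by (3.2). The identity
$$p_x=q_xe^{i\psi}+2i\kappa(w_0+p)\operatorname{Im}p$$
then gives convergence in $H^1$. It also gives $p\in H^\infty$ when $q$ is a smooth solution. We may therefore compute with smooth solutions, here and in Section 7.1.

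Put $w=w_0+p$. The $t$-equation gives
$$\psi_t=\psi_x^2-|w|^2\psi_x+2\kappa\operatorname{Re}w_x .$$
Substituting $q=we^{-i\psi}$ in (1.2) then yields
$$iw_t+w_{xx}+\big(i|w|^2w+4i\kappa^2w+2\kappa|w|^2-\kappa w^2\big)_x=0 .$$
Expanding about $w_0$ gives (5.2).

In the frame moving at speed $2$, equation (5.2) reads
$$p_t=-\mathcal H_x,\qquad \mathcal H=-ip_x+\bar p+\mathcal N. \tag{5.3}$$
Here $\mathcal N=\partial\Pi/\partial\bar p$, with $\Pi=\frac12|p|^4-2\nu|p|^2\operatorname{Re}p$. Hence
$$(|p|^2)_t+\big(2\operatorname{Re}(\bar p\mathcal H)-\operatorname{Re}p^2-\Pi\big)_x=0, \tag{5.4}$$
which proves conservation. ∎

### 5.2 The contribution of an eigenvalue

For $\mu\ne\mu_0$, define
$$F_\gamma(\mu)=2\beta+2\cot\frac\gamma2\,\log\left|\frac{\sinh(s+s_0)}{\sinh(s-s_0)}\right|-2\pi\,\mathbf 1_{\{\xi=0,\ \beta>\gamma\}} . \tag{5.5}$$
The logarithm equals $\frac12\log(1+\sin\beta\sin\gamma/|\sinh(s-s_0)|^2)$, which is positive. For real $\mu$ with $\beta>\gamma$, differentiation in $\beta$ gives
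$$F_\gamma=\int_\beta^\pi\frac{2(1+\cos b)}{\cos\gamma-\cos b}\,db .$$
Thus $F_\gamma>0$. Outside any neighborhood of $\mu_0$, it is comparable to
$$\omega(\mu)=\begin{cases}\beta,&\mu\text{ not real},\\ \beta(\pi-\beta)^3,&\mu\text{ real}.\end{cases} \tag{5.6}$$

**Proposition 6.** *A removal at $\mu$ lowers $\mathcal P_\gamma$ by the following amounts:*

*(a) by $F_\gamma(\mu)+F_\gamma(\bar\mu)$ if $\mu$ is not real;*

*(b) by $F_\gamma(\mu)$ if $\mu$ is real and $\beta<\gamma$;*

*(c) by $F_\gamma(\mu)$ or $F_\gamma(\mu)+4\pi$ if $\mu$ is real, $\beta>\gamma$, and no real eigenvalue has its angle in $[\gamma,\beta)$.*

*Suppose instead that $\mu$ is real, $\beta>\gamma$, and no real eigenvalue has its angle in $[\gamma,\beta]$. Let $\psi_\pm$ and $\psi_1$ be the arguments of the component ratios of $\phi_\pm$ and of a null solution $\phi$ at $\mu$. If*
$$\psi_+<\psi_1<\psi_-<\psi_++2\pi, \tag{5.7}$$
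*then dressing with $\phi$ raises $\mathcal P_\gamma$ by exactly $F_\gamma(\mu)$.*

*Proof.* Write $[h]=h(+\infty)-h(-\infty)$. The new Jost solution at $\mu_0$ is $D(i\kappa)\varphi$. Its first component is $M\varphi_1$, where $M=D_{11}+D_{12}e^{i\psi}$. An eigenfunction has $L(-\infty)=1$ and $L(+\infty)=0$. So the limits of $M$ are given by (4.3), with the upper signs at $-\infty$, up to the factor $e^{-i\theta}$ in the real case.

(a) At $k=i\kappa$ we have $D_{22}=\bar D_{11}$ and $D_{21}=\bar D_{12}$. Hence $\tilde\psi=\psi-2\arg M$, and (5.1) gives
$$|p|^2-|\tilde p|^2=\partial_x\Big(-4\arg d-2\arg M+2\cot\frac\gamma2\log|M|\Big).$$
Since $\operatorname{Re}d>0$, we have $[\arg d]=-\beta$. The limits of $M$ are the positive numbers $|\sinh(s\mp s_0)|^2$.

Since $U\ne-1$, the entry $D_{11}=|k_1|^2+\kappa^2U$ never lies in $(-\infty,0]$. Also $|D_{12}|<|D_{11}|$, because $\det D>0$. So $\arg M$ has a continuous branch in $(-3\pi/2,3\pi/2)$, and $[\arg M]=0$. Integration gives (a).

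(b) For real $\mu$, put $n=e^{i\psi_1}$, $\chi=\psi-\psi_1$ and $Z=\kappa-\sin(\beta/2)e^{i\chi}$. Then $M=inZ$ and $\tilde\psi=\psi-2\psi_1-2\arg Z$. For every null $\phi$, (5.1) therefore gives
$$\mathcal P_\gamma(q)-\mathcal P_\gamma(\tilde q)=-2[\arg Z]+2\cot\frac\gamma2\,[\log|Z|]. \tag{5.8}$$
For a removal,
$$Z(-\infty)=e^{i\beta/2}\sin\frac{\gamma-\beta}2,\qquad Z(+\infty)=e^{-i\beta/2}\sin\frac{\gamma+\beta}2 .$$
For a dressing the two limits are exchanged. If $\beta<\gamma$, then $\operatorname{Re}Z>0$, so a removal has $[\arg Z]=-\beta$. This proves (b).

(c) If $\beta>\gamma$, then $-Ze^{-i\chi}$ has positive real part, and its argument is $\gamma/2$ at both ends. So $[\arg Z]=[\chi]$.

For $b\in[\gamma,\beta]$, let $\Psi_b=\theta+\arg(\phi_{-,2}/\phi_{-,1})$, evaluated at $2s=ib$ and normalized by $\Psi_b(-\infty)=\pi-b/2$. For each $x$ it is continuous in $b$. Modulo $2\pi$, we have $L=1$ at the angle $\pi-b/2$ and $L=0$ at the angle $b/2$.

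By (3.2), to the right of a large $R$ the angle cannot pass from a point near $L=1$ to a point with $L=0$. This holds uniformly in $b$, and it has two consequences. First, $[\Psi_b]\in2\pi\mathbb Z$ is constant on every interval of $b$ without eigenvalues. Second, the eigenfunction ends at some $\beta/2+2\pi l$, so for $b$ just below $\beta$ the angle $\Psi_b$ ends at one of the two adjacent points $\pm\pi-b/2+2\pi l$. Therefore
$$[\chi]=[\Psi_\gamma]-[\Psi_\beta]=\pm\pi-\beta,$$
and (5.8) gives (c).

In the last case, $[\Psi_\gamma]=[\Psi_\beta]$. The dressing angle is asymptotic to $\psi_+$ at $-\infty$ and to $\psi_-$ at $+\infty$. Also $\psi_--\psi_+\to\pi-\beta$ at $-\infty$. Hence $[\chi]=\beta-\pi$, and (5.8) gives the claim. ∎

**Theorem 1.** *Every $q\in\mathcal E$ satisfies*
$$\sum_\mu F_\gamma(\mu)\le\mathcal P_\gamma(q), \tag{5.9}$$
*where the sum runs over all eigenvalues with multiplicity. Both sides are conserved by the flow. If there are finitely many eigenvalues and the real ones have $\beta<\gamma$, then equality holds if and only if $q$ is a multi-soliton.*

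*Proof.* Remove any finite set of eigenvalues, taking the real ones with $\beta>\gamma$ in increasing order of $\beta$ and without omissions. Every finite set of eigenvalues is contained in such a set. Proposition 6 and $\mathcal P_\gamma\ge0$ give (5.9). Conservation follows from Propositions 2 and 5.

In the finite case, the difference of the two sides is $\mathcal P_\gamma(\tilde q)$, where $\tilde q$ is the result of removing all eigenvalues. It vanishes exactly when $\tilde p=0$, that is, when $\tilde q$ is a unimodular constant. ∎

We call the deficit
$$\mathcal R_\gamma(q)=\mathcal P_\gamma(q)-\sum_\mu F_\gamma(\mu)\ge0$$
the *radiation* of $q$.

### 5.3 Energy

**Proposition 7.** *(a) There is an absolute constant $\varepsilon_0>0$ such that $\mathcal P_\gamma(q)\le\varepsilon_0$ implies $\|p_x\|_2^2\le C(E(q)+\mathcal P_\gamma(q))$. The solution with such data is global and bounded.*

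*(b) A multi-soliton has energy*
$$E(q)=\sum_\mu\Big(\cosh\xi\sin\beta+\frac12\cosh2\xi\sin2\beta\Big).$$

*Proof.* (a) We have $\frac32|\eta\operatorname{Im}(\bar qq_x)|\le\frac12|q_x|^2+\frac98\eta^2|q|^2$ and $|p_x|\le|q_x|+2|p||q|$. Hence
$$\|p_x\|_2^2\le4E+C\int(|p|^2+|p|^6)\,dx .$$
The sextic term is at most $C\|p\|_2^4\|p_x\|_2^2$ and can be absorbed. Conservation of $E$ and $\mathcal P_\gamma$ gives the rest.

(b) The function $m=k\phi_2/\phi_1$ satisfies $m_x=2i\mu m+i\mu\bar q-iqm^2$. The formal solution $m=\sum_{l\geq0} m_l\mu^{-l}$ has
$$m_0=-\frac{\bar q}2,\qquad m_1=\frac i4\bar q_x+\frac18q\bar q^2,\qquad m_2=-\frac i2\partial_xm_1-\frac12|q|^2m_1 .$$
Integration by parts gives $E=\int(\frac14-6qm_1-8qm_2)\,dx$.

Since $(\log\phi_1)_x=-i\mu+iqm$, a removal satisfies
$$i(\tilde q\tilde m-qm)=\partial_x\log(D_{11}+D_{12}m/k)$$
as formal series. The derivatives of a multi-soliton vanish at infinity, so we can integrate using (4.3). Up to a term independent of $\mu$, each removed eigenvalue $\mu_j$ contributes
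$$\log\frac{\sinh(s+s_j)}{\sinh(s-s_j)}=2s_j+\frac{\sinh2s_j}{2\mu}+\frac{\sinh4s_j-4\sinh2s_j}{16\mu^2}+\cdots .$$
It therefore lowers $E$ by $-i\sinh2s_j-\frac i2\sinh4s_j$. Summing and taking real parts gives (b). ∎

## 6 Infinite-soliton solutions

**Theorem 2.** *(a) The eigenvalues of every $q\in\mathcal E$, counted with multiplicity, satisfy*
$$\sum_{\mu\ \rm nonreal}\beta+\sum_{\mu\ \rm real}\beta(\pi-\beta)^3<\infty. \tag{6.1}$$

*(b) Conversely, let $\mathcal Z\subset\Omega$ be a bounded countably infinite set that is symmetric under conjugation and satisfies (6.1). Then there are $N$-soliton solutions $q_N$ converging in $C^\infty_{\rm loc}(\mathbb R^2)$ to a global solution $q_\infty$ with*
$$\sup_t\big(\|\partial_xq_\infty\|_2+\||q_\infty|^2-1\|_2\big)<\infty .$$
*The eigenvalues of $q_\infty$ are exactly the points of $\mathcal Z$, and all are simple. Moreover $\mathcal R_\gamma(q_\infty)=0$, where $\gamma$ is any angle with $\mu_0\notin\mathcal Z$ fixed before the construction.*

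*Proof.* Part (a) follows from (5.9) and (5.6).

For (b), note that (6.1) excludes accumulation in $\Omega$. List the points of $\mathcal Z$ with $\operatorname{Im}\mu\ge0$ as $\mu_1,\mu_2,\dots$, so that the real points with $\beta>\gamma$ appear in increasing order of $\beta$. Let $\mathcal T_j$ be the transformation at $\mu_j$ whose Lax solution has a prescribed direction $n_j$ at $(0,0)$. Put
$$q_N=\mathcal T_1\mathcal T_2\cdots\mathcal T_N(1).$$
Call $n_1,\dots,n_N$ *admissible* if every step is a dressing, and (5.7) holds at the real points with $\beta_j>\gamma$. Proposition 6 then shows that $\mathcal P_\gamma(q_N)$ equals the sum of $F_\gamma$ over the eigenvalues of $q_N$.

*Uniform bound.* Choose $N_0$ so that the points with index $j>N_0$ and their conjugates contribute at most $\varepsilon_0$ to $\sum F_\gamma$. Since $\mathcal Z$ is bounded, each term in Proposition 7(b) is at most $C\omega(\mu)$. So $\mathcal T_{N_0+1}\cdots\mathcal T_N(1)$ is bounded uniformly in $N$ and $t$, by Proposition 7(a). By Proposition 3, so is $q_N$. This holds for all admissible choices.

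*Choice of directions.* Suppose that $n_1,\dots,n_{N-1}$ are admissible. Let $n_N$ tend to the direction of $Ye_1$, from the side (5.7) when that is required. Then $\mathcal T_N(1)\to1$ in $C^\infty_{\rm loc}$. Its Darboux matrix tends to a constant matrix, which is invertible at each $k_j$ with $j<N$ and preserves the two Jost directions there.

The Jost solutions and eigenfunctions at later steps are obtained by applying the later Darboux matrices. So the earlier directions remain admissible when $n_N$ is close enough. Furthermore, $q_N\to q_{N-1}$ in $C^\infty_{\rm loc}$. For $j<N$, the eigenfunctions $\phi^{N,j}$ of $q_N$ at $t=0$, suitably normalized with $|\phi^{N,j}(0)|=1$, converge locally uniformly to $\phi^{N-1,j}$.

Choose $R_N\ge R_{N-1}+1$ such that $|\phi^{N-1,j}(\pm R_N)|\le1$ for all $j<N$. Then choose $n_N$ such that
$$\|q_N-q_{N-1}\|_{C^N([-R_N,R_N]^2)}+\max_{j<N}\|\phi^{N,j}-\phi^{N-1,j}\|_{L^\infty(-R_N,R_N)}\le2^{-N}.$$

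*The limit.* The $q_N$ converge to a smooth solution $q_\infty$, which has the stated bound by Fatou's lemma. For each $j$, the $\phi^{N,j}$ converge to a nonzero solution of modulus at most $2$ at the points $\pm R_N$, $N>j$. By Proposition 1(a) it decays at both ends, so $\mu_j$ is an eigenvalue.

Along a subsequence, the functions $p_N$ converge locally uniformly to $p=q_\infty e^{i\psi}-w_0$. Here $\psi$ is the angle of a null solution at $\mu_0$, and $\|p\|_2^2\le\sum_{\mathcal Z}F_\gamma$. Since $p\in L^2$, this solution has $L(\pm\infty)=1$. So it is $\phi_-$, and $\mu_0$ is not an eigenvalue. Thus
$$\mathcal P_\gamma(q_\infty)\le\sum_{\mu\in\mathcal Z}F_\gamma(\mu).$$
Since $F_\gamma>0$, Theorem 1 excludes further eigenvalues and higher multiplicities, and gives $\mathcal R_\gamma(q_\infty)=0$. ∎

## 7 Asymptotic stability

### 7.1 Decay between the sound speeds

For an interval $I$, write $tI=\{x:x/t\in I\}$.

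**Proposition 8.** *For each $\delta\in(0,1)$ there is $\varepsilon\in(0,\varepsilon_0]$, independent of $\gamma$, such that $\mathcal P_\gamma(q)<\varepsilon$ implies*
$$\|p(t)\|_{L^2(tI_0)}\to0\quad\text{as }t\to\infty,\qquad I_0=(1+\delta/2,\ 3-\delta/2).$$

*Proof.* By Proposition 7(a), $p$ is global and bounded in $H^1$. We work in the frame of (5.3). Put
$$h=\operatorname{Im}(\bar pp_x)+\operatorname{Re}p^2+\Pi,\qquad J=|\mathcal H|^2-\operatorname{Im}(\bar p_x\mathcal H),\qquad e=|p_x|^2+|p|^2 .$$
Since $h_t=2\operatorname{Re}(\bar p_t\mathcal H)+\partial_x\operatorname{Im}(\bar pp_t)$, equation (5.3) gives
$$h_t+J_x=-\partial_x^2\operatorname{Im}(\bar p\mathcal H). \tag{7.1}$$

Write $p=p_1+ip_2$, and let $|r|\le r_0:=1-\delta/4$. The quadratic part of $J-rh$ is
$$2|p_x|^2+(1-r)p_1^2+(1+r)p_2^2-r(1-r)p_1p_{2,x}+r(1+r)p_2p_{1,x}+(3-r^2)(p_1p_2)_x .$$
By Young's inequality, this is at least
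$$|p_x|^2+\frac\delta8|p|^2+(3-r^2)(p_1p_2)_x .$$
The higher-order terms of $J-rh$ are bounded in modulus by $\frac12|p_x|^2+C(|p|^3+|p|^6)$.

Let $\varrho=\partial_x\tanh((x-rt)/A)$ with $A\ge1$, so that $|\varrho_x|\le2\varrho/A$. The Gagliardo–Nirenberg inequality on unit intervals gives
$$\int\varrho\,(|p|^3+|p|^6)\,dx\le C(\|p\|_2+\|p\|_2^4)\int\varrho\,e\,dx .$$
After integration by parts, the term $(p_1p_2)_x$ and the right side of (7.1) contribute at most $CA^{-1}\int\varrho\,e\,dx$. Taking $A$ large and $\varepsilon$ small, in terms of $\delta$ only, we get
$$\frac d{dt}\int\tanh\Big(\frac{x-rt}A\Big)h\,dx\ge\frac\delta{16}\int\varrho\,e\,dx .$$
The integral on the left is bounded, so $\int_0^\infty\!\int\varrho\,e\,dx\,dt\le C$ uniformly in $r$. Integrating over $|r|\le r_0$ yields
$$\int_1^\infty\frac1t\int_{|x|\le r_0t}e\,dx\,dt<\infty. \tag{7.2}$$

Let $\zeta\ge0$ be a smooth cutoff supported in $[-r_0,r_0]$ and equal to $1$ on $[-1+\delta/2,1-\delta/2]$. Put $\mathcal M(t)=\int\zeta(x/t)|p|^2dx$. By (5.4) and (7.2), both $\mathcal M'(t)$ and $\mathcal M(t)/t$ are integrable on $[1,\infty)$. Hence $\mathcal M(t)\to0$. ∎

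### 7.2 Lax solutions along rays

Call a global bounded solution, with its gauges, *flat* on an open interval $I$ if $\|g(t)\|_{L^2(tI')}\to0$ for every compact $I'\subset I$. By the $H^1$ bound, $f$ then tends to zero uniformly on $tI'$.

**Proposition 9.** *Let $q$ be flat on $I$. Let $\phi\neq0$ be a Lax solution at $\mu$, and put $v=v(\mu)$. For $a\in I\setminus\{v\}$,*
$$L(at,t)\to l(a)\in\{0,1\},\qquad \frac1t\log|\phi(at,t)|\to(2l(a)-1)\lambda(a-v). \tag{7.3}$$
*The function $l$ is constant on each component of $I\setminus\{v\}$. If $v\notin I$, the Darboux transform built from $\phi$ is flat on $I$.*

*Proof.* Let $t_n\to\infty$. The translates $e^{-i\theta(at_n,t_n)}q(at_n+\cdot,t_n+\cdot)$ are equicontinuous. Any limit solves (1.2) and is independent of $x$, so it equals $1$. By Proposition 2, the normalized translates of $\phi$ approach Lax solutions of $q=1$. Therefore, uniformly for $0\le t'\le1$,
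$$L(a(t+t'),t+t')=\frac{\vartheta L(at,t)}{\vartheta L(at,t)+1-L(at,t)}+o(1),\qquad \vartheta=e^{4\lambda(a-v)t'} .$$
For $t'=1$ this map has one repelling endpoint, and it attracts all other points of $[0,1]$ to the other endpoint. So $L(at,t)$ converges to $0$ or $1$. The increments of $\log|c|$ over unit times then converge to $(2l(a)-1)\lambda(a-v)$, which proves (7.3).

Since $(\log|\phi|)_x$ is bounded, the second limit in (7.3) is Lipschitz in $a$. So $l$ is locally constant away from $v$. If $v\notin I$, then (3.2) between two rays gives $\|\tau\|_{L^2(tI')}\to0$. Flatness of the transform follows from (4.4). ∎

### 7.3 Resolution into solitons

**Theorem 3.** *For each $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $q_0\in\mathcal E$ satisfy $\mathcal R_\gamma(q_0)<\varepsilon$ for some $\gamma$.*

*(a) The solution $q$ with data $q_0$ is global and bounded. Only finitely many eigenvalues have velocity in $[1+\delta,3-\delta]$.*

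*(b) Let $K\subset[1+\delta,3-\delta]$ be a compact interval. Let $\mu_1,\dots,\mu_N$, $N\ge0$, be the eigenvalues with $\operatorname{Im}\mu\ge0$ and velocity in $K$. Assume that they are simple and that their velocities $v_j$ are distinct. Then there are a real phase $\theta(x,t)$, positions $x_j(t)=v_jt+o(t)$, and centered one-solitons $S_{j,t}$ with eigenvalue $\mu_j$, such that as $t\to\infty$*
$$\|\theta_x\|_{L^2(tK)}+\Big\|e^{-i\theta}q-1-\sum_{j=1}^N\big(S_{j,t}(\cdot-x_j(t))-1\big)\Big\|_{L^2\cap L^\infty(tK)}\to0. \tag{7.4}$$
*For real $\mu_j$, the soliton $S_{j,t}$ is independent of $t$ for large $t$.*

*Proof.* **Step 1: the seed.** As in Theorem 1, remove finitely many eigenvalues so that the resulting potential has $\mathcal P_\gamma<\varepsilon$. By Propositions 7 and 8, the solution $q^*$ with these data is global, bounded, and flat on $I_0$ in the gauge of Proposition 5.

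Reverse the removals, extending the dressing vectors in time by Proposition 2. Proposition 3 gives a global bounded solution with data $q_0$, which is $q$ by uniqueness. We give $q$ the gauge from Proposition 3. Its phase is $\pm\theta^*$, with a sign that does not depend on the order of the dressings. In particular $\|\theta_x\|_{L^2(tK)}\to0$.

Now let $v(\mu)\in I_0$ and $\xi\ge0$. By (2.2), $|\cos\beta|\le1-\delta/2$. Hence $\|Y^{\pm1}\|\le C_\delta$ and $1+|k|^2\le C_\delta\lambda$. For $q^*$ this gives $|B|^2/\lambda\le C_\delta|p|^2$. After decreasing $\varepsilon$, (3.2) shows that for all $x$ and $t$,
$$L\ge\tfrac34\ \text{ for }\phi_-,\qquad L\le\tfrac14\ \text{ for }\phi_+ . \tag{7.5}$$
So $q^*$ has no eigenvalue with velocity in $I_0$. All such eigenvalues of $q_0$ were removed, and (a) follows.

**Step 2: away from the soliton rays.** Apply Proposition 9 to each dressing. It shows that $q$ is flat on every subinterval of $I_0$ containing no velocity of a removed eigenvalue. It remains to prove (7.4) on $tI_j$, where $I_j$ is a small compact neighborhood of $v_j$.

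**Step 3: locating a soliton.** By Proposition 4, we may remove $\mu_j$ first. Then $q$ is the dressing at $\mu_j$ of a solution $q^{(j)}$, which is obtained from $q^*$ by the other dressings. None of these has velocity $v_j$, so $q^{(j)}$ is flat on a neighborhood of $I_j$.

The product of the other Darboux matrices at $k_j$ is bounded, and so is its inverse. Hence the Jost solutions of $q^{(j)}$ at $\mu_j$ have the same growth rates along rays as those of $q^*$. By (7.3) and (7.5), these rates are $\lambda(a-v_j)$ for $\phi_-$ and $-\lambda(a-v_j)$ for $\phi_+$.

The dressing vector $\phi$ is a combination of $\phi_-$ and $\phi_+$ with both coefficients nonzero. Its growth rate is therefore $\lambda|a-v_j|$. By (7.3), $l(a)=0$ for $a<v_j$ and $l(a)=1$ for $a>v_j$.

For large $t$, choose $x_j(t)\in tI_j$ where $L=1/2$. By (3.2), $L$ is nondecreasing on $tI_j$ up to an error $o(1)$. Hence $x_j(t)/t\to v_j$.

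**Step 4: convergence.** Define $S_{j,t}$ by (4.5) with $c=c(x_j(t),t)$. Since $\|B\|_{L^2(tI_j)}\to0$, equation (3.1) gives
$$c(x_j+y,t)=e^{\Lambda y\sigma_3}c(x_j,t)+o(|c(x_j,t)|),$$
locally uniformly in $y$. Therefore $(e^{-i\theta}q)(x_j+y,t)-S_{j,t}(y)\to0$ locally uniformly.

Outside a window of radius $R$, (3.2) gives
$$\int_{tI_j\cap\{|x-x_j|>R\}}\tau^2dx\le C\big(L(x_j-R)+1-L(x_j+R)\big)+o(1)\le Ce^{-4\lambda R}+o(1).$$
By (4.4), the same bound holds for $\int|e^{-i\theta}q-1|^2dx$ over this set. The functions $S_{j,t}-1$ decay exponentially, uniformly in $t$. Letting $t\to\infty$ and then $R\to\infty$ proves the $L^2$ part of (7.4). The remainder is bounded in $H^1$, so it also tends to zero in $L^\infty$.

Finally, let $\mu_j$ be real. The cyclic order of the three null directions $\phi_+,\phi,\phi_-$ of $q^{(j)}$ does not depend on $(x,t)$. By their growth rates and (3.2), $\phi_-$ and $\phi_+$ have $L\to1$ and $L\to0$, respectively, at $x_j(t)$. So for large $t$, $S_{j,t}$ is the dark soliton if (5.7) holds, and the bright soliton otherwise. ∎

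**Corollary.** *Let $q^\sharp$ be a multi-soliton, and let $K\subset(1,3)$ be a compact interval. Suppose that the eigenvalues $\mu_1^\sharp,\dots,\mu_N^\sharp$ with $\operatorname{Im}\mu\ge0$ and velocity in $K$ are simple, with distinct velocities in the interior of $K$. Then every $q_0$ close enough to $q^\sharp$ in $\mathcal E$ gives a global bounded solution satisfying (7.4) with exactly $N$ solitons. Their eigenvalues tend to $\mu_j^\sharp$ as $q_0\to q^\sharp$, and bright and dark solitons keep their type.*

*Proof.* Choose $\gamma$ larger than the angles of all real eigenvalues of $q^\sharp$. By Proposition 1(b) and Hurwitz's theorem, $q_0$ has eigenvalues near those of $q^\sharp$, with the same total multiplicities. Simple real eigenvalues stay real by symmetry.

Remove these eigenvalues. By Propositions 5 and 6 and the equality case of Theorem 1, the remaining value of $\mathcal P_\gamma$ tends to zero as $q_0\to q^\sharp$. So Theorem 3 applies, and (7.5) shows that $q_0$ has no other eigenvalue with velocity in $K$.

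By the formulas in the proof of Proposition 4, the three directions that determine the type depend continuously on $q_0$ at $x=0$. They are distinct, so their cyclic order is locally constant. ∎

Since $2-\cos\beta$ is injective, the Corollary covers every $N$-soliton of [3] made of bright and dark solitons. The solutions of Theorem 2 have zero radiation, so Theorem 3 applies to them for every $\delta$.

## References

[1] K. Mio, T. Ogino, K. Minami, S. Takeda, J. Phys. Soc. Japan 41 (1976), 265.

[2] M. Wadati, K. Konno, Y. H. Ichikawa, J. Phys. Soc. Japan 46 (1979), 1965.

[3] Y. Yang, E. Fan, Riemann–Hilbert approach to the modified nonlinear Schrödinger equation with non-vanishing asymptotic boundary conditions, arXiv:1910.07720.

[4] D. J. Kaup, A. C. Newell, J. Math. Phys. 19 (1978), 798.

[5] T. Kawata, H. Inoue, J. Phys. Soc. Japan 44 (1978), 1968.

[6] X.-J. Chen, W. K. Lam, Phys. Rev. E 69 (2004), 066604.

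[7] V. M. Lashkin, $N$-soliton solutions and perturbation theory for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, arXiv:nlin/0701039.

[8] G. Zhang, Z. Yan, Inverse scattering transforms and $N$-double-pole solutions for the derivative NLS equation with zero/non-zero boundary conditions, arXiv:1812.02387.

[9] Y. Yang, Q. Cheng, E. Fan, Long time asymptotic behavior for the derivative Schrödinger equation with nonzero boundary conditions, arXiv:2012.15496.

[10] L. Molinet, T. Tanaka, Local well-posedness for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, arXiv:2505.20883.

[11] H. Steudel, J. Phys. A 36 (2003), 1931.

[12] S. Xu, J. He, L. Wang, The Darboux transformation of the derivative nonlinear Schrödinger equation, arXiv:1109.0674.

[13] B. Guo, L. Ling, Q. P. Liu, High order solutions and generalized Darboux transformations of derivative Schrödinger equation, arXiv:1205.4369.

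[14] D. E. Pelinovsky, A. Saalmann, Y. Shimabukuro, The derivative NLS equation: global existence with solitons, Dyn. Partial Differ. Equ. 14 (2017), 271.

[15] H. Bahouri, G. Perelman, Global well-posedness for the derivative nonlinear Schrödinger equation, Invent. Math. 229 (2022), 639.

[16] R. Benguria, M. Loss, A simple proof of a theorem of Laptev and Weidl, Math. Res. Lett. 7 (2000), 195.

[17] R. M. Miura, C. S. Gardner, M. D. Kruskal, J. Math. Phys. 9 (1968), 1204.

[18] F. Merle, L. Vega, $L^2$ stability of solitons for KdV equation, Int. Math. Res. Not. (2003), 735.

[19] T. Mizumachi, D. Pelinovsky, Bäcklund transformation and $L^2$-stability of NLS solitons, Int. Math. Res. Not. (2012), 2034.

[20] Y. Yang, E. Fan, Y. Liu, Orbital stability of soliton for the derivative nonlinear Schrödinger equation in the $L^2$ space, arXiv:2402.16222.

[21] Y. Martel, F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219.

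[22] F. Béthuel, P. Gravejat, D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross–Pitaevskii equation, Ann. Sci. Éc. Norm. Supér. 48 (2015), 1327.

[23] F. Gesztesy, W. Karwowski, Z. Zhao, Limits of soliton solutions, Duke Math. J. 68 (1992), 101.

[24] A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, Russian Math. Surveys 42:4 (1987), 1.
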